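\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ka}{{\sf K}}
\newcommand{\La}{{\sf L}}
\newcommand{\Ae}{\mathcal{A}}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{problem*}{Problem}

\begin{document}
\title{A local lemma for Tverberg's theorem with constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hell gave a list of graphs whose edges can be kept out of the faces in the topological Tverberg theorem. We extend his theorem to arbitrary local constraints. For a prime power $q$, Tverberg partitions into $q$ faces obey the Lov\'asz local lemma, in Shearer's form, once the probability of each constraint on $k$ vertices is multiplied by $k^k/k!$. No additional vertices are needed. In particular, every $k$-uniform hypergraph of maximum degree at most $(q/8)^{k-1}$ is a constraint hypergraph, while degree $(q-1)^{k-1}$ is too large. For graphs we show that it suffices for the largest eigenvalue of the signless Laplacian to be less than $q$. This criterion contains Hell's whole list. The proofs use Morse theory on a product of punctured complex planes.
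\end{abstract}

\section{Introduction}\label{sec-intro}

Let $q\geq2$, $d\geq1$ and $N=(d+1)(q-1)$, and let $V$ be the vertex set of the simplex $\sigma^N$. A {\it Tverberg partition} of a continuous map $f:\|\sigma^N\|\to\R^d$ is a partition of $V$ into $q$ faces whose images have a common point. It exists if $f$ is affine \cite{Tv}, and for every $f$ if $q$ is a prime power \cite{BSS,Oz,Vo}. For all other $q$ there are continuous counterexamples \cite{MW,BFZ2}.

A graph or hypergraph $H$ on $V$ is a {\it constraint graph}, respectively a {\it constraint hypergraph}, if every continuous $f$ has a Tverberg partition in which no face contains an edge of $H$. The first examples were matchings \cite{VZ,SZ}. Hell found the following ones.

\begin{theorem}[Hell \cite{Hell}]\label{thm-hell}
For a prime power $q>2$, a graph on $V$ is a constraint graph if each component is a complete graph $K_l$ with $2l<q+2$, a star $K_{1,l}$ with $l<q-1$, a path (if $q>3$), or a cycle (if $q>4$).
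\end{theorem}

Write $\Delta$ for the maximum degree. Engstr\"om \cite{En} gave a local criterion which shows that $\Delta(\Delta+1)<q$ suffices, and he conjectured a linear bound. Engstr\"om and Nor\'en \cite{EN} proved a version of it with additional vertices. For primes $q$, Blagojevi\'c, Matschke and Ziegler \cite{BMZ} showed that disjoint copies of $K_{q-1}$ form a constraint graph. Recently M.~and P.~Blagojevi\'c \cite{BB} treated forests with $2\Delta\leq q$, and graphs with $2\Delta<q$ whose blocks are chordal graphs or cycles.

Hell's paper ends with Simonyi's problem of identifying constraint hypergraphs. Special ones arise from multiple chessboard complexes \cite{JVZ} and, with additional vertices, from unavoidable subcomplexes \cite{BFZ}. For a general hypergraph one can forbid a pair in each edge, but this gives at best a degree bound linear in $q$.

Our main result covers hypergraphs, and every other condition that depends on few vertices. We identify an ordered partition of $V$ with a coloring $c:V\to[q]$.

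\begin{definition*}
A {\it constraint} with non-empty {\it support} $S\subset V$ is a set $A\subset[q]^S$ that is invariant under permutations of the colors. A coloring $c$ {\it violates} $A$ if $c|_S\in A$. With $k=|S|$, the {\it weight} of $A$ is
\[ w(A)=\frac{k^k}{k!}\cdot\frac{|A|}{q^k}. \]
For a finite family $\Be$ of constraints put
\[ Z(\Be)=\sum_{\mathcal J}\ \prod_{A\in\mathcal J}(-w(A)), \]
where $\mathcal J$ runs over the subfamilies of $\Be$ with pairwise disjoint supports, including the empty one.
\end{definition*}

\begin{theorem}\label{thm-lll}
Let $q$ be a prime power, and let $\Ae$ be a family of constraints on $V$ with $Z(\Be)>0$ for all $\Be\subset\Ae$. Then every continuous map $f:\|\sigma^N\|\to\R^d$ has a Tverberg partition that violates no member of $\Ae$.
\end{theorem}

Without the factor $k^k/k!<e^k$, the hypothesis is Shearer's optimal form \cite{Sh} of the Lov\'asz local lemma for a uniformly random coloring. The factor does not depend on $d$, and for $k=q$ it is best possible: the theorem allows any single constraint of weight less than $1$, and there is one of weight exactly $1$ that cannot be avoided.

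For Simonyi's problem we obtain the optimal order of magnitude.

\begin{theorem}\label{thm-hyper}
Let $q$ be a prime power. A hypergraph $H$ on $V$ with edges of size at least two is a constraint hypergraph in each of the following cases:
\begin{enumerate}[\rm i)]
\item $\sum_{e\ni v}(8/q)^{|e|-1}\leq1$ for every vertex $v$,
\item $H$ is $k$-uniform and $\Delta\leq k!\,(k-1)^{k-1}k^{-2k}\,q^{k-1}$.
\end{enumerate}
For $2\leq k\leq d+1$ there is a $k$-uniform hypergraph with $\Delta=(q-1)^{k-1}$ that is not a constraint hypergraph.
\end{theorem}

For graphs the method can be sharpened. Let $\rho(G)$ be the largest eigenvalue of the {\it signless Laplacian} of $G$, the sum of its degree matrix and its adjacency matrix.

\begin{theorem}\label{thm-spec}
Let $q$ be a prime power. Every graph $G$ on $V$ with $\rho(G)<q$ is a constraint graph. The graphs $K_{a,b}$ with $a,b\geq 1$ and $a+b=q$ have $\rho=q$, and they are not constraint graphs.
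\end{theorem}

We have $\rho(K_l)=2l-2$ and $\rho(K_{1,l})=l+1$, while $\rho<4$ for paths and $\rho=4$ for cycles. So the four inequalities in Theorem~\ref{thm-hell} are all instances of $\rho<q$. Engstr\"om's conjecture follows from $\rho\leq2\Delta$, but the criterion reaches well past degree $q/2$. A $\kappa$-degenerate graph has $\rho\leq\Delta+2\sqrt{\kappa\Delta}$. Hence forests and planar graphs are constraint graphs up to degree $q-O(\sqrt q)$, and $K_{1,q-1}$ shows that this is asymptotically optimal.

{\bf On arbitrary numbers of parts.} In \cite{BB0,BB} it was discovered that, for affine maps, constraints can be carried over from a prime power to its multiples. This also works for our results.

\begin{theorem}\label{thm-affine}
Let $q$ be a prime power dividing $r$. Let $H$ be a hypergraph or graph on the vertices of $\sigma^{(d+1)(r-1)}$ that satisfies condition {\rm i)} or {\rm ii)} of Theorem~\ref{thm-hyper}, or $\rho(H)<q$. Then every affine map to $\R^d$ has a Tverberg partition into $r$ faces, none of which contains an edge of $H$.
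\end{theorem}

Section~\ref{sec-prel} collects the tools we quote. In Section~\ref{sec-proof} we reduce Theorems~\ref{thm-lll}--\ref{thm-spec} to two connectivity statements and give the examples. The connectivity statements are proved in Section~\ref{sec-conn}, and Theorem~\ref{thm-affine} in Section~\ref{sec-affine}.

\section{Preliminaries}\label{sec-prel}

Homology has integer coefficients, and $0$-cycles are understood to be reduced. We write $g\lesssim h$ if $g\leq Ch$ for a constant $C>0$, and $g\asymp h$ if $g\lesssim h\lesssim g$.

{\bf Good subcomplexes.} Let $V=[n]$. The deleted join $\Ka=(\sigma^{n-1})^{*q}_{\Delta(2)}\cong[q]^{*n}$ has the partial colorings of $V$ as its faces, and $S_q$ acts on it by permuting the colors. We call a subcomplex $\La\subset\Ka$ {\it good} if it is non-empty and $S_q$-invariant, its maximal faces are colorings of all of $V$, and $\tilde H_j(\La)=0$ for $j\leq n-2$. The following criterion is the one used in \cite{Hell}.

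\begin{proposition}\label{prop-vol}
Let $q=p^s$ be a prime power, $n=N+1$, and $\La$ good. Then every continuous $f:\|\sigma^N\|\to\R^d$ has a Tverberg partition that is a maximal face of $\La$.
\end{proposition}

\begin{proof}
Otherwise the $q$-fold join of $f$ gives a $(\Z_p)^s$-map from $\|\La\|$ to $(\R^d)^{*q}_\Delta$, and hence to a sphere $S^{N-1}$ on which the group has no fixed point. By Volovikov's lemma \cite{Vo}, there is no such map from a space whose reduced mod $p$ cohomology vanishes up to degree $N-1$.
\end{proof}

{\bf Morse theory.} We use it in the following form.

\begin{proposition}\label{prop-morse}
Let $\varphi$ be a smooth function on a manifold whose Hessian has at least $n$ positive eigenvalues at each critical point. Suppose that $\varphi$ is proper, or that for some complete metric $\|\nabla\varphi\|$ is bounded away from $0$ outside a compact set. Then
\[ H_i(\{\varphi>\gamma'\},\{\varphi>\gamma\})=0\qquad\text{for } i<n \text{ and } -\infty\leq\gamma'<\gamma. \]
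\end{proposition}

By passing to direct limits it suffices to consider regular values $\gamma',\gamma$. After a $C^2$-small compactly supported perturbation, $-\varphi$ is a Morse function between these levels with all indices at least $n$, and the handle decomposition \cite{Mi,Pa} applies.

A smooth function on an open subset of $\C^n$ is {\it plurisubharmonic} if its Hessian $h$ satisfies $h(y)+h(iy)\geq0$ at every point, and {\it strictly} so if the inequality is strict for $y\neq0$. Sums of squared moduli of holomorphic functions are plurisubharmonic. In the strict case $h$ has at least $n$ positive eigenvalues, since a real subspace $E$ on which $h\leq0$ meets $iE$ trivially. This is the observation behind the proof of the Lefschetz theorem by Andreotti and Frankel \cite{AF}.

\section{Proof of Theorems \ref{thm-lll}, \ref{thm-hyper} and \ref{thm-spec}}\label{sec-proof}

The next two statements hold for all $q\geq2$ and $n\geq1$. We prove them in Section~\ref{sec-conn}.

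\begin{proposition}\label{prop-lll}
If $Z(\Be)>0$ for all $\Be\subset\Ae$, then $\Ka$ has a good subcomplex whose maximal faces violate no member of $\Ae$.
\end{proposition}

\begin{proposition}\label{prop-spec}
If $\rho(G)<q$, then the proper partial colorings of $G$ form a good subcomplex of $\Ka$.
\end{proposition}

Together with Proposition~\ref{prop-vol}, they give Theorem~\ref{thm-lll} and the first assertion of Theorem~\ref{thm-spec}.

\begin{proof}[Proof of Theorem~\ref{thm-hyper}, {\rm i)} and {\rm ii)}]
An edge $e$ of size $k$ gives the constraint consisting of the $q$ constant colorings of $e$. Its weight is $w_e=k^kq^{1-k}/k!$. In both cases there is a $\beta\in(0,1)$ with
\begin{equation}\label{eq-beta}
\sum_{e\ni v}w_e\,\beta^{1-|e|}\leq1-\beta\qquad\text{for all }v.
\end{equation}
In case i) take $\beta=1/2$ and use $(2k)^k/k!\leq8^{k-1}$. This is an equality for $k=2$, and the left side grows by a factor less than $2e$ at each step. In case ii) take $\beta=1-1/k$.

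Fix a family of edges, and for $U\subset V$ let $Z_U$ be the value of $Z$ on those of its members that lie in $U$. We claim that $Z_U\geq\beta Z_{U-v}$ for $v\in U$. By induction on $|U|$ we have $Z_{U-v}>0$, and $Z_{U\setminus e}\leq\beta^{1-|e|}Z_{U-v}$ whenever $v\in e\subset U$. So (\ref{eq-beta}) gives
\[ Z_U=Z_{U-v}-\sum_{v\in e\subset U}w_eZ_{U\setminus e}\geq\beta Z_{U-v}. \]
Thus $Z_V>0$, and Theorem~\ref{thm-lll} applies.
\end{proof}

{\bf The examples.} Consider Sierksma's configuration. It is the affine map that sends $d+1$ clusters of $q-1$ vertices to the vertices of a $d$-simplex, and one further vertex $v_*$ to its barycenter. Each of its Tverberg partitions consists of $\{v_*\}$ and $q-1$ transversals of the clusters.

\begin{enumerate}[i)]
\item Let $S$ be one cluster together with $v_*$, and let $A$ consist of the $q!$ bijections $S\to[q]$. Then $w(A)=1$, and every Tverberg partition violates $A$.
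\item The complete $k$-partite $k$-uniform hypergraph on $k$ clusters has degree $(q-1)^{k-1}$, and every transversal contains an edge. This completes the proof of Theorem~\ref{thm-hyper}.
\item Place the two sides of $K_{a,b}$ in two different clusters. If $a+b=q$, one of the $q-1$ transversals meets both sides. Since $\rho(K_{a,b})=a+b$, this completes the proof of Theorem~\ref{thm-spec}.
\item Hell asked for a proof that all cycles of length at least $5$ are constraint graphs for $q=4$. This fails for length $3m+1$ and $d\geq m$, by the known obstruction to strong $3$-colorability of these cycles (compare \cite{FS}). Let the cycle be $v_0\ldots v_{3m}$. For $0\leq j\leq m$ put $v_{3j-2},v_{3j},v_{3j+2}$ into the $j$th cluster, omitting indices outside $[0,3m]$. Suppose that none of the three transversals contains an edge. For $j<m$, the vertices $v_{3j+1},v_{3j+2}$ lie in two of them, and both $v_{3j}$ and $v_{3j+3}$ lie in the third. So the neighbors $v_0$ and $v_{3m}$ share a face, a contradiction.
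\end{enumerate}

\section{Connectivity of the subcomplexes}\label{sec-conn}

The complex of all partial colorings that violate no constraint need not be good, because a partial coloring may have no admissible extension. We therefore select a subcomplex by means of a convex function, and study it through a smooth function on a complex manifold with the same asymptotics.

{\bf Height functions.} Let $T$ be the metric tree obtained by gluing $q$ copies of $[0,\infty)$ at $0$. We write points of $T^n$ as $(c,\lambda)$ with $c\in[q]^n$ and $\lambda\in[0,\infty)^n$, where $c(v)$ is irrelevant if $\lambda_v=0$. Then $T^n$ is the infinite cone over $\|\Ka\|=\{\sum\lambda_v=1\}$. A {\it height function} is a function $\psi:T^n\to\R$ which, for each fixed $c$, is the maximum of finitely many linear forms in $\lambda$. Let $\La_\psi$ consist of those faces of $\Ka$ for which $\psi$ is positive on the whole closed simplex.

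Fix complex numbers $\xi_1,\ldots,\xi_q$ that are algebraically independent over $\Q$ and have mutual distances greater than $2$. Put
\[ \Xi=\{\xi_1,\ldots,\xi_q\},\qquad D(x)=\prod_i(x-\xi_i),\qquad M=(\C\setminus\Xi)^n. \]
Define $\Log:\C\setminus\Xi\to T$ by $\Log x=(i,-\log|x-\xi_i|)$ if $|x-\xi_i|\leq1$, and $\Log x=0$ if there is no such $i$. Choose $o\notin\Xi$ such that each segment $[\xi_i,o]$ meets $\Xi$ only in $\xi_i$, and put $\iota(i,\lambda)=\xi_i+e^{-\lambda}(o-\xi_i)$. Coordinatewise we obtain continuous maps
\[ \iota:T^n\to M,\qquad \Log:M\to T^n, \]
and $\Log\circ\,\iota$ moves points by a bounded distance. If $\Log x=(c,\lambda)$, then with $\langle x_v\rangle=1+|x_v|$ we have
\begin{equation}\label{eq-size}
|x_v-\xi_{c(v)}|\asymp e^{-\lambda_v}\langle x_v\rangle,\qquad |D(x_v)|\asymp e^{-\lambda_v}\langle x_v\rangle^q.
\end{equation}

\begin{lemma}\label{lem-transfer}
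Let $\psi$ be a height function, $B=\{x\in M:\psi(\Log x)\leq0\}$, and $z$ a cycle in $\La_\psi$. Write $tz$ for its dilate in $T^n$. If $\iota(tz)$ bounds in $M\setminus B$ for all large $t$, then $z$ bounds in $\La_\psi$.
\end{lemma}

\begin{proof}
Let $Y=\{\psi>0\}\subset T^n$. The cycle $\Log\iota(tz)$ bounds in $Y$. For large $t$ it is homotopic to $tz$ within $Y$ along geodesics, because $\psi$ is Lipschitz and $\psi\gtrsim t$ on $tz$. Thus $z$ bounds in $Y$, and by radial projection in $Y\cap\|\Ka\|$.

It remains to see that $Y\cap\|\Ka\|$ deformation retracts to $\|\La_\psi\|$. Let $F$ be a closed simplex not in $\La_\psi$. The set $F\setminus Y$ is convex and contains a point $y$. Push each point of $F\cap Y$ away from $y$ along a straight line, as far as $F$ allows. By convexity this preserves $F\cap Y$. It also preserves $\partial F\cap Y$, and it deformation retracts both sets to the part of $Y$ in the facets of $F$ not containing $y$. So the inclusion $\partial F\cap Y\subset F\cap Y$ of polyhedra is a homotopy equivalence, and hence the inclusion of a deformation retract. Now remove the faces not in $\La_\psi$ one at a time, in order of decreasing dimension.
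\end{proof}

{\bf Two lemmas for general constraints.} The first is of Lefschetz type.

\begin{lemma}\label{lem-lef}
Let $\Phi:M\to[0,\infty)$ be smooth and plurisubharmonic. Let $B\subset M$ be closed and non-empty, with $B\cap\{\Phi\geq s\}$ compact for all $s>0$, and let $\gamma>\sup_B\Phi$. If a cycle $z$ of dimension $j\leq n-2$ in $\{\Phi>\gamma\}$ bounds in $\{\Phi>0\}$, then it bounds in $M\setminus B$.
\end{lemma}

\begin{proof}
Write $z=\partial z'$, and choose $0<s<\gamma/2$ with $\Phi>2s$ on $z'$. The function $\Theta=\sum_v(|x_v|^2+|D(x_v)|^{-2})$ is positive, proper and strictly plurisubharmonic on $M$. Choose $C$ with $\Theta<C$ on $z'$ and on $B\cap\{\Phi\geq s\}$. Then choose $\eps>0$ with $\eps C<\min\{s,\gamma-\sup_B\Phi\}$. Put $\Phi'=\Phi+\eps\Theta$ and $U=\{\Phi'>2s\}$.

On $B\cap\{\Theta=C\}$ we have $\Phi'<2s$. So $B\cap U$ splits into two disjoint sets, closed in $U$: the part $B_0$ where $\Theta<C$, and the part $B_1$ where $\Theta>C$. By the Mayer--Vietoris sequence,
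\[ H_{j+1}(U,U\setminus B)\cong H_{j+1}(U,U\setminus B_0)\oplus H_{j+1}(U,U\setminus B_1). \]
The class of $z'$ vanishes in the second summand, since $z'$ misses $B_1$. The set $\{\Phi'>\gamma\}$ contains $z$ and misses $B_0$. So the class in the first summand comes from $H_{j+1}(U,\{\Phi'>\gamma\})$, which is zero by Proposition~\ref{prop-morse}. Hence $z$ bounds in $U\setminus B$.
\end{proof}

To apply this we must keep $\Phi$ from vanishing on $\iota(T^n)$. We use the Wronskian argument from the proof of Roth's theorem \cite{Ro}.

\begin{lemma}\label{lem-roth}
Let $P\in\C[x_1,\ldots,x_n]$ have degree less than $b_v$ in $x_v$, and put $R_v=\prod_{u>v}b_u$. Suppose that $(x-\zeta)^\tau$ occurs in the expansion of $P$ at $\zeta\in\C^n$. Then there is a finite set $\Lambda\subset\C$ such that, for any compact sets $I_v\subset\C$ with $I_v\cap\Lambda\subset\{\zeta_v\}$,
\[ \max_{\alpha:\ \alpha_v<R_v}|(x-\zeta)^\alpha\,\partial^\alpha P(x)|\gtrsim|(x-\zeta)^\tau|\qquad\text{on }I_1\times\cdots\times I_n. \]
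\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $t=x_1-\zeta_1$, and let a prime denote the omission of the first coordinate. The coefficients of $P$ as a polynomial in $x'$ span a subspace of $\C[t]$ of dimension $m\leq R_1$. Choose a basis $f_1,\ldots,f_m$ with distinct orders of vanishing $\nu_1,\ldots,\nu_m$ at $t=0$, and write $P=\sum_jf_j(t)g_j(x')$. There is an index $l$ such that $\nu_l\leq\tau_1$ and $(x'-\zeta')^{\tau'}$ occurs in $g_l$.

The matrix $W(t)=(t^{i-\nu_j}f_j^{(i)}(t))_{0\leq i<m,\,1\leq j\leq m}$ has polynomial entries. Up to non-zero column factors, $W(0)$ has the entries $\nu_j(\nu_j-1)\cdots(\nu_j-i+1)$, so it is invertible by Vandermonde's determinant. Let $\Lambda$ consist of the values of $x_1$ where $\det W=0$, together with the finite set that the induction gives for $g_l$. Then $W^{-1}$ is bounded on $I_1$. We have
\[ (x-\zeta)^\alpha\partial^\alpha P=\sum_jW_{\alpha_1,j}(t)\cdot t^{\nu_j}(x'-\zeta')^{\alpha'}\partial^{\alpha'}g_j\qquad(\alpha_1<m). \]
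Hence the maximum in the lemma is
\[ \gtrsim|t|^{\nu_l}\max_{\alpha'}|(x'-\zeta')^{\alpha'}\partial^{\alpha'}g_l|\gtrsim|t|^{\tau_1}\,|(x'-\zeta')^{\tau'}|.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-lll}]
{\it Step 1: An auxiliary polynomial.} Choose $\eps>0$ such that the hypothesis still holds for the weights $w'=(1+\eps)w$, and write $Z'$ for the corresponding sums. Choose $0<\theta<1$ with $\theta^{-n}<1+\eps$. Now choose large integers $a_n,a_{n-1},\ldots,a_1$, in this order, such that $b_v=\lceil\theta qa_v\rceil$ and $R_v=\prod_{u>v}b_u$ satisfy
\begin{equation}\label{eq-deg}
b_v+qR_v<qa_v.
\end{equation}

We consider polynomials $P$ over the field $\Q(\xi_1,\ldots,\xi_q)$ of degree less than $b_v$ in each $x_v$. Let $A$ be a constraint with support $S$ of size $k$. Say that $P$ {\it respects} $A$ if $\partial^\tau P$ vanishes on the subspace $\{x_v=\xi_{c(v)}\text{ for }v\in S\}$ whenever
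\[ c\in A,\qquad \tau\in\N^S,\qquad \sum_{v\in S}\tau_v/a_v<k. \]
By comparing volumes, the number of such $\tau$ is at most $\frac1{k!}(k+\sum_S1/a_v)^k\prod_Sa_v$. So for large $a_v$ the number of pairs $(c,\tau)$ is at most $w'(A)\prod_Sb_v$.

Let $\Pe(\Be)$ be the space of polynomials respecting all members of $\Be$, and put $p(\Be)=\dim\Pe(\Be)/\prod_Vb_v$. We bound this relative dimension as in the quantum local lemma \cite{AKS,SMLM}. For $A\in\Be$ with support $S$, let $\Be_A$ consist of the members whose supports miss $S$. The space $\Pe(\Be_A)$ is the tensor product of the full space of polynomials in the variables of $S$ with a space of polynomials in the other variables. The conditions for $A$ act on the first factor only. So they have rank at most $w'(A)\dim\Pe(\Be_A)$ on $\Pe(\Be_A)$, and hence also on its subspace $\Pe(\Be-A)$. Therefore
\[ p(\Be)\geq p(\Be-A)-w'(A)p(\Be_A),\qquad Z'(\Be)=Z'(\Be-A)-w'(A)Z'(\Be_A). \]
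It follows by induction on $|\Be|$ that $p/Z'$ does not decrease when a constraint is added. Indeed, if $p(\Be-A)=\omega Z'(\Be-A)$, then $p(\Be_A)\leq\omega Z'(\Be_A)$ by induction, and so $p(\Be)\geq\omega Z'(\Be)$. Thus $p(\Ae)\geq Z'(\Ae)>0$, and $\Pe=\Pe(\Ae)$ is not zero.

{\it Step 2: The subcomplex.} Fix a basis of $\Pe$. For $c\in[q]^n$ let $E(c)$ be the set of exponents $\tau$ that occur in the expansion at $(\xi_{c(v)})_v$ of some member of $\Pe$, or equivalently of some basis element. The projection of $E(c)$ to the coordinates in a set $S$ depends only on $c|_S$. Hence
\[ \psi(c,\lambda)=\max_{\tau\in E(c)}\sum_v\lambda_v(a_v-\tau_v) \]
is a well-defined height function. Put $\La=\La_\psi$.

Each $\pi\in S_q$ induces an automorphism of $\Q(\xi_1,\ldots,\xi_q)$. Applied to coefficients it preserves $\Pe$, since the constraints are invariant. So $E(\pi c)=E(c)$, and $\La$ is $S_q$-invariant.

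Suppose that $c$ violates a constraint with support $S$. Put $\lambda_v=1/a_v$ on $S$ and $\lambda_v=0$ elsewhere. Then $\psi(c,\lambda)\leq0$, so $c\notin\La$.

Next let $c:S\to[q]$ be a face of $\La$, possibly empty, and let $v\notin S$. By the minimax theorem there are exponents $\tau^j$ in the projection of $E(c)$ to $S$, and convex coefficients $t_j$, with $\sum_jt_j\tau^j_u<a_u$ for all $u\in S$. Let $g_j\neq0$ be the coefficient belonging to $\tau^j$ in some member of $\Pe$. It is a polynomial in the variables outside $S$. Let $\nu_{ji}$ be the multiplicity of the factor $x_v-\xi_i$ in $g_j$. Since $\sum_i\nu_{ji}<qa_v$, some color $i$ has $\sum_jt_j\nu_{ji}<a_v$. Give $v$ this color. The exponents $(\tau^j,\nu_{ji})$ then show that the extended face lies in $\La$. So $\La$ is non-empty, and its maximal faces color all of $V$.

{\it Step 3: Its homology.} Choose $0<\eta<1/q$ with $\psi>\eta$ on $\|\La\|$, and define on $M$
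\[ \Phi(x)=\sum_{P}\ \sum_{\alpha:\ \alpha_v<R_v}|\partial^\alpha P(x)|^2\prod_v|D(x_v)|^{2(\alpha_v-a_v+\eta)}, \]
where $P$ runs over the basis. Locally this is a sum of squared moduli of holomorphic functions, so it is smooth and plurisubharmonic.

Let $\Log x=(c,\lambda)$, and expand each $P$ at $(\xi_{c(v)})_v$. For $\alpha_v\leq\tau_v<b_v$ and $\alpha_v<R_v$, the estimates (\ref{eq-size}) and (\ref{eq-deg}) give
\[ |D(x_v)|^{\alpha_v}\,|x_v-\xi_{c(v)}|^{\tau_v-\alpha_v}\lesssim e^{-\lambda_v\tau_v}\langle x_v\rangle^{qa_v-1}. \]
Consequently
\[ \Phi(x)^{1/2}\lesssim e^{\psi(\Log x)}\prod_ve^{-\eta\lambda_v}\langle x_v\rangle^{q\eta-1}. \]
So for $B=\{\psi\circ\Log\leq0\}$, the sets $B\cap\{\Phi\geq s\}$ with $s>0$ are compact.

Apply Lemma~\ref{lem-roth} to every basis element, at every point $(\xi_{c(v)})_v$, and for every exponent occurring there. Choose $o$ such that each segment $[\xi_i,o]$ avoids $\Xi$ and the finitely many sets $\Lambda$, apart from its endpoint $\xi_i$. At the point $x=\iota(i,\lambda)$ of this segment we have $|D(x)|\asymp|x-\xi_i|\asymp e^{-\lambda}$. Thus
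\[ \Phi(\iota(c,\lambda))^{1/2}\gtrsim e^{\psi(c,\lambda)-\eta\sum_v\lambda_v}\qquad\text{on }T^n. \]
Let $z$ be a cycle in $\La$ of dimension at most $n-2$. Since $T^n$ is contractible, $\iota(tz)$ bounds in $\iota(T^n)\subset\{\Phi>0\}$. The minimum of $\Phi$ on $\iota(tz)$ tends to infinity with $t$. By Lemmas~\ref{lem-lef} and~\ref{lem-transfer}, $z$ bounds in $\La$.
\end{proof}

{\bf Graphs.} Here the product $\prod_{uv}(x_u-x_v)^{m_{uv}}$ replaces the auxiliary polynomial, which leads to a master function as in the theory of hyperplane arrangements \cite{OT}. Lemma~\ref{lem-roth} is useful only for rapidly decreasing degrees, so we smooth the zeros along the diagonals directly.

\begin{proof}[Proof of Proposition~\ref{prop-spec}]
Let $Q$ be the signless Laplacian. The vector $a=\sum_{j\geq0}q^{-j}Q^j\mathbf 1$ is positive and satisfies $\sum_{u\sim v}(a_u+a_v)=(Qa)_v<qa_v$. So there are positive reals $a_v$, $m_e$ and $\eta$ with
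\begin{equation}\label{eq-am}
m_{uv}>a_u+a_v\ \text{ for all edges }uv,\qquad \eta+\sum_{e\ni v}m_e<qa_v\ \text{ for all }v.
\end{equation}
After a perturbation, the $a_v$ and $m_e$ are linearly independent over $\Q$. Put $\mu_{uv}=\min\{\lambda_u,\lambda_v\}$ if $c(u)=c(v)$, and $\mu_{uv}=0$ otherwise. Then
\[ \psi(c,\lambda)=\sum_va_v\lambda_v-\sum_em_e\mu_e \]
is a height function. By (\ref{eq-am}), $\La_\psi$ is the complex of proper partial colorings. It is $S_q$-invariant, and each face extends to all of $V$ because $\Delta\leq\rho(G)<q$. Only the homology is left.

Fix a smooth positive function $\delta$ on $\C\setminus\Xi$ that equals $|x-\xi_i|$ near $\xi_i$ and $|x|$ near infinity. Then $\delta(x)\asymp\operatorname{dist}(x,\Xi)$, and the metric $\sum_v|dx_v|^2/\delta(x_v)^2$ on $M$ is complete. For $0<\eps\leq1$ put
\begin{gather*}
s_{uv}=|x_u-x_v|^2+\eps^2\delta(x_u)\delta(x_v),\\
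\varphi_\eps=\sum_e\frac{m_e}2\log s_e-\sum_va_v\log|D(x_v)|+\frac\eta2\sum_v\log(1+|x_v|^2).
\end{gather*}

{\it Step 1: Outside a compact set, $\|\nabla\varphi_\eps\|$ is bounded away from $0$, uniformly in $\eps$.} Take a sequence of points leaving every compact subset of $M$, with arbitrary values of $\eps$. It suffices to find a subsequence, and tangent vectors $X$ of bounded length, for which $X\varphi_\eps$ has a non-zero limit.

Suppose first that along a subsequence some coordinate tends to $\xi_i$. Passing to a further subsequence, there is a non-empty set $S$ such that $|x_v-\xi_i|/\min_u|x_u-\xi_i|$ is bounded for $v\in S$ and tends to infinity for $v\notin S$. Let $X$ generate the dilation of the coordinates in $S$ about $\xi_i$. For an edge $e\subset S$, homogeneity gives $X\log s_e=2$. For $v\in S$ and $u\notin S$ we have $X\log s_{uv}=O(|x_v-\xi_i|/|x_u-\xi_i|)\to0$. So, by linear independence,
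\[ X\varphi_\eps\to\sum_{e\subset S}m_e-\sum_{v\in S}a_v\neq0. \]

Otherwise some coordinate tends to infinity along a subsequence. Now arrange that $|x_v|/\max_u|x_u|$ is bounded away from $0$ for $v\in S$ and tends to $0$ for $v\notin S$. Let $X$ generate the dilation of the coordinates in $S$ about $0$. Then $X\log s_e\to2$ for every edge meeting $S$, and by (\ref{eq-am})
\[ X\varphi_\eps\to\sum_{e\cap S\neq\emptyset}m_e+\sum_{v\in S}(\eta-qa_v)<0. \]

{\it Step 2: For small $\eps$, the Hessian of $\varphi_\eps$ has at least $n$ positive eigenvalues at every critical point.} Otherwise, by Step~1, there are counterexamples $x$ converging to a point $x^0\in M$ as $\eps\to0$ along a sequence. Call an edge $uv$ {\it short} if $x^0_u=x^0_v$. Call the components of the spanning subgraph of short edges {\it blocks}. Near $x^0$, all terms of $\varphi_\eps$ other than those of short edges converge in $C^2$.

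Let $\ell$ be the largest value of $|x_u-x_v|$ on a short edge, with $\ell=0$ if there is none. Let $X$ generate the dilation of each block about one of its points, so that $|X|=O(\ell)$. For a short edge we have $X\log s_{uv}=2|x_u-x_v|^2/s_{uv}+O(\ell)$, and all other terms of $X\varphi_\eps$ are $O(\ell)$. Since $X\varphi_\eps=0$, we get $\ell^2/(\ell^2+\eps^2)=O(\ell)$. As $\ell\to0$, this forces $\ell=O(\eps^2)$. Therefore, for a short edge, $s_{uv}\asymp\eps^2$ and $ds_{uv}=O(\eps^2)$ at $x$, and
\[ \operatorname{Hess}\log s_{uv}=2\,|dx_u-dx_v|^2/s_{uv}+O(1). \]
So the Hessian of $\varphi_\eps$ is a bounded form plus a positive semidefinite form comparable to $\eps^{-2}h$, where $h=\sum_{uv\text{ short}}|dx_u-dx_v|^2$.

Let $n_1$ be the number of blocks consisting of a single vertex. A block of size $k\geq2$ contributes $2(k-1)\geq k$ to the real rank of $h$. So a complement $E'$ of the kernel of $h$ has dimension at least $n-n_1$. The coordinates of the single vertices span a subspace $\C^{n_1}$ of this kernel. The terms of $\varphi_\eps$ involving them converge to a function that is strictly plurisubharmonic in these coordinates: it is the $\eta$-term plus real multiples of logarithms of moduli of non-vanishing holomorphic functions. Hence there is a real subspace $E\subset\C^{n_1}$ of dimension $n_1$ on which the Hessians are uniformly positive definite. For $y\in E$ and $y'\in E'$, the Hessian at $y+y'$ is at least
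\[ C^{-1}(|y|^2+\eps^{-2}|y'|^2)-C(|y|\,|y'|+|y'|^2) \]
with a fixed $C$. For small $\eps$ it is thus positive definite on $E\oplus E'$, a contradiction.

{\it Step 3: Conclusion.} Fix a small $\eps$. If the distances of $x_u$ and $x_v$ from $\Xi$ differ by a factor of more than $2$, then $|x_u-x_v|$ is at least half the larger one. It follows in all cases that $\sqrt{s_{uv}}\asymp|x_u-x_v|+\delta(x_u)+\delta(x_v)$. With $\mu_{uv}$ evaluated at $\Log x$, this gives
\[ e^{-\mu_{uv}}\lesssim\sqrt{s_{uv}}\lesssim e^{-\mu_{uv}}\langle x_u\rangle\langle x_v\rangle. \]
By (\ref{eq-size}) and (\ref{eq-am}) we get $\varphi_\eps\leq\psi\circ\Log+O(1)$ on $M$. Since $\iota(T^n)$ is bounded in $\C^n$, we also get $\varphi_\eps\circ\iota\geq\psi-O(1)$.

Choose $\gamma$ greater than the supremum of $\varphi_\eps$ on $B=\{\psi\circ\Log\leq0\}$. Let $z$ be a cycle in $\La_\psi$ of dimension $j\leq n-2$. For large $t$, the cycle $\iota(tz)$ lies in $\{\varphi_\eps>\gamma\}$, and it bounds in $M$. By Steps~1 and~2 and Proposition~\ref{prop-morse}, $H_{j+1}(M,\{\varphi_\eps>\gamma\})=0$. So $\iota(tz)$ bounds in $\{\varphi_\eps>\gamma\}\subset M\setminus B$, and Lemma~\ref{lem-transfer} finishes the proof.
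\end{proof}

\section{On arbitrary numbers of parts}\label{sec-affine}

Following the idea of \cite{BB0,BB}, we split the parts into orbits of a $p$-group and let a linear functional choose the orbit of each vertex.

\begin{proof}[Proof of Theorem~\ref{thm-affine}]
Write $r=mq$ and $q=p^s$. We may assume $m\geq2$. Now put $N=(d+1)(r-1)$ and $n=N+1$. By Section~\ref{sec-proof} there is a good $\La\subset[q]^{*n}$ in whose faces no edge of $H$ is monochromatic. Let $f$ be affine, and put $f_v=(f(v),1)\in\R^{d+1}$. There are only finitely many partitions, so by a limit argument we may assume that any $d+1$ of the $f_v$ are linearly independent.

Let $\Omega$ be the unit ball in the space of all $\theta=(\theta_1,\ldots,\theta_m)\in(\R^{d+1})^m$ with $\sum_j\theta_j=0$. Its dimension is $\mu=(m-1)(d+1)$. Take generic positive numbers $\kappa_{vj}$ and $\eps_{vj}$, and give each vertex $v$ the scores
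\[ \kappa_{vj}\,\theta_j\cdot f_v+(1-|\theta|)\eps_{vj},\qquad j\in[m]. \]
Let $j(v)$ be the index of the largest score, and let $\gamma_v(\theta)\geq0$ be its lead over the second largest. Call $v$ {\it tied} if $\gamma_v(\theta)=0$.

For each $\theta$ at most $\mu$ vertices are tied. In the interior of $\Omega$, each tie expresses a difference $\eps_{vj}-\eps_{vj'}$ as a semialgebraic function of $\theta$, so this follows from genericity. On $\partial\Omega$, suppose that exactly $l$ vertices have all scores zero. Then $l\leq d$, and $\theta$ is confined to a sphere of dimension at most $\mu-1-l$. Every other vertex has a positive largest score, since $\sum_j\theta_j=0$. A tie at such a vertex determines a ratio $\kappa_{vj}/\kappa_{vj'}$, so by genericity there are at most $\mu-1-l$ of these ties.

For $\theta\in\Omega$ and $(c,\lambda)\in\|\La\|$ define the continuous functions
\[ z_{ji}=\sum_{v:\ j(v)=j,\ c(v)=i}\lambda_v\gamma_v(\theta)f_v,\qquad z_j=\sum_iz_{ji}. \]
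It suffices to find a point where all $z_{ji}$ are equal and more than $\mu$ of the $\lambda_v$ are positive. The common value then has a positive last coordinate. After extending $c$ to a maximal face of $\La$, the map $v\mapsto(j(v),c(v))$ is the required partition.

The $z_{ji}$ are all equal precisely when $g=(z_j-\frac1m\sum_lz_l)_j$ and $h=(z_{ji}-z_j/q)_{j,i}$ both vanish. Let $\Gamma=(\Z_p)^s$ act regularly on $[q]$, and hence freely on $\|\La\|$. Put $X=\|\La\|/\Gamma$, and take cohomology mod $p$. The map $g$ is $\Gamma$-invariant. The map $h$ is equivariant with values in a representation of dimension $N-\mu$ without non-zero fixed vectors. The Euler class $e\in H^{N-\mu}(B\Gamma)$ of this representation is a product of non-zero linear forms in the polynomial generators, so it is not a zero divisor. Choose $0\neq t\in H^\mu(B\Gamma)$. Since $\La$ is good, $H^N(B\Gamma)\to H^N(X)$ is injective. For a generator $\omega$ of $H^\mu(\Omega,\partial\Omega)$ we thus have
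\begin{equation}\label{eq-cup}
\omega\times et\neq0\quad\text{in }H^{\mu+N}(\Omega\times X,\partial\Omega\times X).
\end{equation}

Let $X_0\subset X$ be the image of the $(\mu-1)$-skeleton of $\La$, and let $O$ be an open neighborhood that deformation retracts to it. Choose a continuous $\chi\geq0$ on $X$ that is positive on $X_0$ and zero outside $O$. Put $g'=g+\chi\theta$. On $\partial\Omega\times X$ the function
\[ g\cdot\theta=\sum_v\lambda_v\gamma_v\,\theta_{j(v)}\cdot f_v \]
is non-negative, and it is positive outside $X_0$. So $g'\cdot\theta>0$ on $\partial\Omega\times X$. Therefore $\omega\times1$ comes from a class relative to $\{g'\neq0\}$. The class $e$ vanishes on $\{h\neq0\}$, and $t$ vanishes on $\Omega\times O$. By (\ref{eq-cup}) these three open sets do not cover $\Omega\times X$. A point outside all of them is as required.
\end{proof}

\section*{Final remarks}

Theorem~\ref{thm-hyper} determines the degree threshold for $k$-uniform hypergraphs up to an absolute factor in $q$, but not the factor itself. As $k\to\infty$, degree $(q/(e+o(1)))^{k-1}$ is allowed, and degree $(q-1)^{k-1}$ is not.

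\begin{problem*}
Find the correct constant between $1$ and $e$.
\end{problem*}

The bound in Theorem~\ref{thm-spec} cannot be raised, but the condition $\rho(G)<q$ is not necessary, as the cliques $K_{q-1}$ of \cite{BMZ} show for primes $q\geq5$. So we do not obtain a full description of the constraint graphs.

\begin{problem*}
Is every graph of large girth with $\Delta\leq(1-o(1))q$ a constraint graph for prime powers $q$?
\end{problem*}

Finally, Theorem~\ref{thm-affine} is weak when all prime powers dividing $r$ are small.

\begin{problem*}
Does Theorem~\ref{thm-hyper}~i) hold for affine maps and every $q$, with some absolute constant in place of $8$?
\end{problem*}

\end{document}
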